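# A short proof of coorbital homoclinic and chaotic dynamics near $L_3$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baldomá, Giralt and Guardia proved that the restricted planar circular three-body problem has two-round homoclinic orbits to $L_3$ for a sequence of mass ratios. They also proved that small Lyapunov orbits around $L_3$ have transverse homoclinic orbits and generically unfolding tangencies, which produce Newhouse intervals. We give a short proof of all these results, with sharper bounds. Like theirs, it starts from the known distance between the separatrices of $L_3$. An explicit change of variables turns the singular limit into a regular perturbation of a stroboscopic map. Energy conservation and convexity then replace the convergent normal form and the parametrizations of two-dimensional invariant manifolds.

## 1. Introduction

In rotating coordinates the problem has Hamiltonian
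$$
h=\frac{|p|^2}{2}-(q_1p_2-q_2p_1)-\frac{1-\mu}{|q-(\mu,0)|}-\frac{\mu}{|q-(\mu-1,0)|}.
$$
It is reversible under $\Psi(q,p)=(q_1,-q_2,-p_1,p_2)$. The equilibrium $L_3=(1,0,0,1)+O(\mu)$ is fixed by $\Psi$ and depends analytically on $\mu$. It is a saddle-center with real eigenvalues $\pm\sqrt\mu\,(\nu+O(\mu))$, where $\nu=\sqrt{21/8}$ [15].

Let $P_\varrho$ be the Lyapunov periodic orbit of energy $h(L_3)+\varrho^2$. We write $W^{\mathrm u,+},W^{\mathrm s,+}$ for the branches of unstable and stable manifolds that go around $L_5$, and $W^{\mathrm u,-},W^{\mathrm s,-}$ for the others. A homoclinic orbit to $L_3$ is *two-round* if its part outside the ball of radius $\mu$ about $L_3$ has two components.

Let $(r,\theta,R,G)$ be symplectic polar coordinates, and let $\Sigma=\{\theta=\pi/2,\ r>1\}$. Let $d(\mu)$ be the Euclidean distance, in $(r,R,G)$, between the first crossings of $W^{\mathrm u,+}(L_3)$ and $W^{\mathrm s,+}(L_3)$ with $\Sigma$. The splitting formula of [2, 3] states that
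$$
d(\mu)=\sqrt[3]{4}\,\mu^{1/3}e^{-A/\sqrt\mu}\Big(|\Theta|+O\big(1/|\log\mu|\big)\Big),\tag{1}
$$
where
$$
A=\int_0^{(\sqrt2-1)/2}\frac{2}{1-x}\sqrt{\frac{x}{3(x+1)(1-4x-4x^2)}}\,dx .
$$
The Stokes constant $\Theta$ is nonzero, by a computer-assisted proof [4].

**Theorem.**

**(i)** *There is a sequence*
$$
\mu_n=\frac{A}{\pi\nu n}\Big(1+O\Big(\frac{\log n}{\sqrt n}\Big)\Big)
$$
*such that, for $\mu=\mu_n$, the branches $W^{\mathrm u,+}(L_3)$ and $W^{\mathrm s,-}(L_3)$ coincide and form a two-round homoclinic orbit.*

*Moreover, there is $c>0$ such that for every small $\mu>0$ there is a number*
$$
\varrho_{\min}=\frac{d(\mu)}{\sqrt8}\big(1+O(\mu^{1/6})\big)=\frac{\sqrt[6]2}{2}|\Theta|\,\mu^{1/3}e^{-A/\sqrt\mu}\Big(1+O\big(1/|\log\mu|\big)\Big)\tag{2}
$$
*with the following properties.*

**(ii)** *If $\varrho_{\min}<\varrho\le c\mu^{-1/3}\varrho_{\min}$, then $W^{\mathrm u,+}(P_\varrho)$ and $W^{\mathrm s,+}(P_\varrho)$ intersect transversally in their energy level along at least two orbits. The first-return map to $\Sigma$ in this level has an invariant set on which it is conjugate to the shift on $\mathbb N^{\mathbb Z}$.*

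**(iii)** *At $\varrho=\varrho_{\min}$ these manifolds have an orbit $\Gamma$ of quadratic tangency, which unfolds generically with $\varrho$.*

**(iv)** *Given $\eta>0$ and a neighbourhood $\mathcal U$ of $P_{\varrho_{\min}}\cup\Gamma$, there are intervals $\Delta_j$ converging to $\varrho_{\min}$ from above such that:*

- *For $\varrho\in\Delta_j$ there is a wild hyperbolic basic set (one with persistent tangencies) in $\mathcal U$. It contains $P_\varrho$, depends continuously on $\varrho$, and has Hausdorff dimension at least $3-\eta$.*
- *Each periodic orbit in this set has a homoclinic tangency for a dense set of $\varrho\in\Delta_j$.*
- *For a residual set of $\varrho\in\Delta_j$, the homoclinic class of $P_\varrho$ is accumulated by generic elliptic periodic orbits and contains hyperbolic sets of dimension arbitrarily close to $3$.*

### Previous work and what is new

Parts (i)–(iv) contain Theorems B–E of Baldomá, Giralt and Guardia [1], which to my knowledge is the only earlier proof. The orbits in (i) were conjectured in [5]. In [1], part (i) is stated with relative error $O(1/\log n)$. Part (ii) is stated there up to a fixed multiple of $\varrho_{\min}$, and for an iterate of the return map.

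As in [1], we take (1) as known. It supplies the constants in the theorem, and by the first equality in (2) it is equivalent to the asymptotic formula for $\varrho_{\min}$. We use no result of [1].

The main contribution is the simpler argument.

| Step | In [1] | Here |
|---|---|---|
| Variables | Implicit Poincaré variables | Explicit formulas |
| Passage near $L_3$ | Uniformly convergent Moser normal form [6] | Textbook invariant manifold theorem |
| Lyapunov orbits and their manifolds | Separate fixed-point constructions on complex domains, and comparison with the separatrices | Level sets of the energy |
| Tangency and transversality | Change of section and analysis of a splitting function | Two growing convex discs |
| Input on the splitting | Modulus and phase | Modulus only |

The underlying mechanisms are known. Multi-round orbits arise from reversibility and a rotating phase, as in [7, 1]. The picture of two growing circles is in [1]; see also [8]. Our change of time is Clairaut's, and our bound on the phase is Backlund's argument for the zeta function [16, §9.4].

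### Classical tools

**(T1) Invariant manifolds** [9, Theorem 5.1]. Let $F$ be a smooth map of $\mathbb R\times\mathbb R\times\mathbb C$, with coordinates $(x_1,x_2,Z)$, that fixes $0$ and has bounded derivatives. Suppose $DF$ is uniformly close enough to $\operatorname{diag}(e^\nu,e^{-\nu},1)$. Then
$$
\{x:F^nx=O(e^{\nu n/2})\}\qquad\text{and}\qquad\{x:F^nx=O(e^{-\nu n/2})\}\qquad(n\to+\infty)
$$
are $C^3$ graphs over $(x_2,Z)$ and over $x_2$, respectively. They are unchanged by small changes of the rates $\pm\nu/2$. They vary continuously in $C^3_{\rm loc}$ when the derivatives of $F$ vary continuously in the supremum norm.

**(T2) Transverse homoclinic orbits** [10; 11, Chapter III]. Let $\Gamma$ be a transverse homoclinic orbit to a hyperbolic periodic orbit $P$ of a three-dimensional flow. Every neighbourhood of $P\cup\Gamma$ contains an invariant set whose first-return map to a small cross-section of $\Gamma$ is conjugate to the shift on $\mathbb N^{\mathbb Z}$.

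**(T3) The conservative Newhouse theorem** [12, 13]. Suppose a smooth family of area-preserving surface maps generically unfolds a quadratic homoclinic tangency. Then there are parameter intervals, converging to the tangency parameter, with the three properties in (iv), dimension $3$ being replaced by $2$. Only the maps near the closure of the tangent orbit are involved (see also [14]). As in [1], the theorem therefore applies to Poincaré maps.

Throughout, $\mu$ is small and constants do not depend on it. We write $f\asymp g$ if $f/g$ lies between two positive constants, and $O_{C^j}$ for a bound in the $C^j$ norm.

## 2. The stroboscopic limit

In polar coordinates,
$$
h=\frac{R^2}{2}+\frac{G^2}{2r^2}-\frac1r-G+\mu U(r,\theta,\mu).
$$
Here $U$ is analytic near $\{r=1,\ |\theta|<\pi,\ \mu=0\}$, and
$$
U(1,\theta,0)=V(\theta):=1-\cos\theta-(2+2\cos\theta)^{-1/2}.
$$
Put
$$
z=\frac Gr-\frac1G+iR,\qquad \lambda=\theta-2R,\qquad \omega=\frac G{r^2}=\frac{(1+G\operatorname{Re}z)^2}{G^3}.
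$$
Direct computation gives
$$
h=\frac{|z|^2}{2}-\frac1{2G^2}-G+\mu U,\qquad \dot z=i\omega z+O(\mu),\qquad \dot G=-\mu\,\partial_\theta U,
$$
$$
\frac{\dot\lambda}{\omega}=1-\frac1\omega-2\operatorname{Re}z+O(\mu)=-3(G-1)+O\big(|G-1|^2+|z|^2+\mu\big).
$$

At $L_3$ we have $\lambda=0$, $\omega=1$, $G=1+O(\mu)$, and $z=O(\mu)$ is real. Set
$$
\delta=\mu^{1/6},\qquad \varepsilon=\delta^3=\sqrt\mu,\qquad G=G(L_3)+\delta^3\Lambda,\qquad z=z(L_3)+\delta^2Z .
$$
Divide the vector field by $\varepsilon\omega$. This does not change the orbits. From now on $t$ is the new time and a prime denotes $d/dt$. For $x=(\lambda,\Lambda,Z)$ we obtain
$$
\lambda'=-3\Lambda+O(\delta),\qquad \Lambda'=-\partial_\lambda V+O(\delta),\qquad Z'=\frac{i}{\varepsilon}Z+O(\delta).\tag{3}
$$
The rescaled energy is
$$
K:=\frac{h-h(L_3)}{\delta^4}=\frac{|Z|^2}{2}+\delta^2H+O(\delta^4),\qquad H=-\frac32\Lambda^2+V(\lambda)-V(0).\tag{4}
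$$
Also,
$$
r=1-\delta^2\operatorname{Re}Z+2\delta^3\Lambda+O(\delta^4),\qquad R=\delta^2\operatorname{Im}Z,\qquad \theta=\lambda+2\delta^2\operatorname{Im}Z.\tag{5}
$$
Each remainder $O(\delta^j)$ in (3)–(5) is $\delta^j$ times a function analytic in $(x,\delta)$, including at $\delta=0$, for $x$ in any compact subset of $\{|\lambda|<\pi\}$. The point $L_3$ is now $x=0$, and $\Psi(\lambda,\Lambda,Z)=(-\lambda,\Lambda,\bar Z)$.

Let $\varphi_\delta^t$ be the flow of (3). Let $\varphi_0^t$ be the flow of the pendulum-like Hamiltonian $H$ on $(\lambda,\Lambda)$, extended by $Z'=0$. Let $\mathcal R_\alpha$ be the rotation $Z\mapsto e^{i\alpha}Z$, and let $[t]$ be a multiple of $2\pi\varepsilon$ nearest to $t$.

**Lemma 1.** *For bounded $t$, on compact sets, and for every $j$,*
$$
\varphi_\delta^t=\mathcal R_{t/\varepsilon}\circ\varphi_0^t+O_{C^j}(\delta).
$$
*In particular, $\varphi_\delta^{[t]}\to\varphi_0^t$ with all derivatives as $\delta\to0$.*

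*Proof.* Pass to the variable $\mathcal R_{-t/\varepsilon}x$. This removes the term $iZ/\varepsilon$ and leaves the pendulum field unchanged. Since rotations are isometries, the remainder is still $O(\delta)$ with all spatial derivatives. Apply Gronwall's inequality. ∎

The potential $V$ has second derivative $7/8$ at $0$. It increases on $(0,2\pi/3)$ and decreases to $-\infty$ on $(2\pi/3,\pi)$. So the pendulum has a saddle with exponents $\pm\nu$ and a homoclinic loop $\gamma$ in $\{0<\lambda<\pi\}$. We regard $\gamma$ as lying in $\{Z=0\}$.

The loop crosses $\lambda=\pi/2$ twice, transversally. The first crossing has $\Lambda<0$. The second is a point $Q_0=(\pi/2,\Lambda_0,0)$ with $\Lambda_0>0$.

## 3. A chart at $L_3$

The coordinates $x_1=3\Lambda-\nu\lambda$ and $x_2=3\Lambda+\nu\lambda$ diagonalize the saddle and are exchanged by $\Psi$. In them $H=-x_1x_2/6+O(|x|^3)$. The loop $\gamma$ leaves the origin with $x_1<0$ and returns with $x_2>0$.

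**Lemma 2.** *Near $x=0$ there are coordinates $(u,s,w)\in\mathbb R^2\times\mathbb C$, centred at $0$ and depending continuously in $C^3$ on $\delta\ge0$, with the following properties. They hold on any sufficiently small fixed box $B=\{|u|,|s|,|w|\le b\}$ once $\delta$ is small.*

**(a)** *We have $w=Z+O_{C^2}(\varepsilon)$ and $\Psi(u,s,w)=(s,u,\bar w)$. For $\delta=0$, the pair $(u,s)=(x_1,x_2)+O(|x|^2)$ is independent of $Z$, and its axes are the local separatrices of the pendulum.*

**(b)** *There are functions $a,\tilde a=\nu+O(\mu+|x|)$, both at least $\nu/2$, such that*
$$
u'=au,\qquad s'=-\tilde as,\qquad w'=\frac i\varepsilon w+O(|w|+|us|).
$$

**(c)** *There is a function $\beta$ with values in $[1/7,1/5]$ such that*
$$
K=\big(\tfrac12+O(\delta^2)\big)|w|^2-\delta^2\beta\,us .
$$

**(d)** *For $0<k\le b^2/4$, the set $\{u=s=0,\ K=k\}$ is the hyperbolic periodic orbit $P_\varrho$ with $\varrho=\delta^2\sqrt k$. Its local stable and unstable manifolds are $\{u=0,\ K=k\}$ and $\{s=0,\ K=k\}$.*

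*Proof.* **Invariant manifolds.** Write (3) as
$$
x_1'=\nu x_1+g_1,\qquad x_2'=-\nu x_2+g_2,\qquad Z'=iZ/\varepsilon+g_3,
$$
where $g(0)=0$ and $Dg=O(\delta+|x|)$. Multiply $g$ by a fixed radial cut-off, equal to $1$ near $0$, so that its Lipschitz constant becomes small.

The proof of Lemma 1 applies to the modified system. Its time-$[1]$ maps therefore satisfy (T1), and their derivatives converge uniformly as $\delta\to0$. We obtain a center-stable manifold $\{x_1=f(x_2,Z)\}$ containing a stable curve.

These two sets consist of the orbits that are $O(e^{\nu t/2})$ and $O(e^{-\nu t/2})$, respectively. So they are flow-invariant and do not depend on the sampling time $[1]$. By (T1) they are continuous in $C^3$ at $\delta=0$. They are also continuous at each $\delta>0$, as one sees by keeping the sampling time locally constant. For $\delta=0$ they are, near the origin, the pendulum's stable curve times a disc and times $\{0\}$.

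**The coordinates $u$ and $s$.** Put $u=x_1-f(x_2,Z)$ and $s=u\circ\Psi$. Then
$$
u'=\nu x_1+g_1-Df\cdot(-\nu x_2+g_2,\ iZ/\varepsilon+g_3).
$$
The large term does not depend on $x_1$. Hence $\partial_{x_1}u'$ is bounded in $C^2$ and equals $\nu+O(\delta)$ at the origin.

Since $u'$ vanishes on $\{u=0\}$, integration in $x_1$ gives $u'=au$ with $a$ bounded in $C^2$. The number $a(0)$ is the unstable eigenvalue, $\nu+O(\mu)$. Reversibility gives $s'=-\tilde as$ with $\tilde a=a\circ\Psi$.

**The coordinate $w$.** Write the stable curve as $\{u=0,\ Z=\psi(s)\}$. Its invariance says that
$$
i\psi/\varepsilon=s'\,D\psi-g_3
$$
along it. The right side is bounded in $C^2$, so $\psi=O_{C^2}(\varepsilon)$. Define
$$
w=Z-\psi(s)-\overline{\psi(u)}.
$$
This gives (a), and the $s$-axis and $u$-axis are the local separatrices of $L_3$.

The function $w'-iw/\varepsilon$ is bounded in $C^2$, because $g_3$, $\psi/\varepsilon$, $D\psi$, $u'$ and $s'$ are. It vanishes on both axes, because they are invariant. Hence it is $O(|w|+|us|)$. This proves (b).

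**The energy.** By (4) and (a),
$$
K=\tfrac12|w|^2+\delta^2\tilde H,\qquad \tilde H=H+O_{C^2}(\delta).
$$
On the invariant disc $\{u=s=0\}$, the function $K$ has a critical point at $0$ and Hessian $I+O(\delta^2)$. So it is nonnegative there, and its levels $0<k\le b^2/4$ are closed curves. By (b) they are hyperbolic periodic orbits. They form the Lyapunov family.

An orbit in $\{u=0,\ K\le b^2/4\}$ cannot reach $|w|=b$, and along it $s\to0$. Together with reversibility, this proves (d). It also proves that $K\ge0$ on $\{u=0\}$.

Now $K=0$ on the $s$-axis. Thus $w=0$ minimizes $K(0,s,\cdot)$, and Taylor's formula gives $K(0,s,w)=(\frac12+O(\delta^2))|w|^2$. The same holds for $K(u,0,w)$ by symmetry. Finally,
$$
K(u,s,w)=K(u,0,w)+K(0,s,w)-K(0,0,w)+\delta^2\int_0^u\!\!\int_0^s\partial_u\partial_s\tilde H .
$$
The integrand is close to $-1/6$ when $b$ and $\delta$ are small. This proves (c). ∎

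## 4. Two convex functions on the section

Fix $t_0$ so large that $\varphi_0^t(Q_0)$ lies in the interior of $B$ for $|t|\ge t_0$. For a small fixed $c_0$, let
$$
S=\{\theta=\pi/2,\ |\Lambda-\Lambda_0|\le c_0,\ |Z|\le c_0\},
$$
with coordinates $(\Lambda,Z)$. By (4), on $S$,
$$
\partial_\Lambda K=\delta^2\big(-3\Lambda+O(\delta^2)\big)<0.\tag{6}
$$
So $Z$ is a coordinate on each energy level in $S$.

By Lemmas 1 and 2, the functions $u\circ\varphi_\delta^{[t_0]}$ and $s\circ\varphi_\delta^{-[t_0]}$ on $S$ converge in $C^3$ as $\delta\to0$. Their limits depend only on $\Lambda$ and have a simple zero at $\Lambda_0$. Their zero sets are therefore graphs $\Lambda=\ell^{\mathrm s}(Z)$ and $\Lambda=\ell^{\mathrm u}(Z)$, respectively, with $\ell^{\mathrm s},\ell^{\mathrm u}\to\Lambda_0$ in $C^3$.

For $\diamond=\mathrm u,\mathrm s$, let $E^\diamond(Z)$ be the value of $K$ on the corresponding graph. By (4),
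$$
E^\diamond(Z)=\tfrac12|Z|^2+O_{C^2}(\delta^2).\tag{7}
$$
By Lemma 2(c), $E^\diamond\ge0$. By Lemma 2(d), for small $k>0$ the curve
$$
C_k^\diamond=\{E^\diamond=k\}
$$
is a cross-section of $W^{\diamond,+}(P_\varrho)$, where $\varrho=\delta^2\sqrt k$.

By Lemmas 1 and 2, $W^{\diamond,+}(L_3)$ follows $\gamma$ and crosses $S$ at a point $Q^\diamond$ of the graph $\ell^\diamond$, with $Q^\diamond\to Q_0$. Its coordinate $Z^\diamond$ is a zero of $E^\diamond$, hence a minimum point. So (7) gives $Z^\diamond=O(\delta^2)$ and
$$
E^\diamond=\tfrac12|Z-Z^\diamond|^2\big(1+O(\delta^2)\big),\qquad \nabla E^\diamond=(Z-Z^\diamond)\big(1+O(\delta^2)\big).\tag{8}
$$

**Comparison with $\Sigma$.** Consider points that are $o(1)$-close to $\gamma$ and have $K=o(\delta^2)$. There $H=o(1)$, so (4) gives $Z=o(\delta)$. Then (3) and (5) give
$$
r-1=\delta^3\big(2\Lambda+o(1)\big),\qquad \theta'=-3\Lambda+o(1).
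$$
Hence an orbit of such energy that follows $\gamma$ once meets $\overline\Sigma$ exactly once. It does so transversally, at a point of $S\cap\Sigma$. In particular, $Q^{\mathrm u}$ and $Q^{\mathrm s}$ are the points that define $d(\mu)$.

Put $\zeta=Z^{\mathrm u}-Z^{\mathrm s}$. Since $K(Q^{\mathrm u})=K(Q^{\mathrm s})$ and $Z^\diamond=O(\delta^2)$, formulas (4) and (6) show that the $\Lambda$-coordinates of these points differ by $O(|\zeta|)$. Thus (5) and (1) give
$$
|Q^{\mathrm u}-Q^{\mathrm s}|=O(|\zeta|),\qquad d(\mu)=\delta^2|\zeta|\big(1+O(\delta)\big),\qquad |\zeta|\asymp e^{-A/\varepsilon}.\tag{9}
$$

## 5. Proof of (ii), (iii) and (iv)

We consider $0<\sqrt k\le c|\zeta|/\delta^2$, with $c$ a small constant. These energies are exponentially small, so the comparison with $\Sigma$ applies.

The curves $C_k^\diamond$ have positive curvature. They bound convex discs $D_k^\diamond=\{E^\diamond\le k\}$, which grow with $k$. By (8), a point $Z\in C_k^\diamond$ with outward unit normal $n^\diamond$ satisfies
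$$
Z=Z^\diamond+\sqrt{2k}\,\big(n^\diamond+O(\delta^2)\big).\tag{10}
$$
At a common point of the two curves, therefore,
$$
\zeta=\sqrt{2k}\,\big(n^{\mathrm s}-n^{\mathrm u}+O(\delta^2)\big).\tag{11}
$$

**The tangency.** Since $\zeta\ne0$, the discs are disjoint for very small $k$. By (8) they overlap when $\sqrt{2k}=|\zeta|$. Let $k_0$ be the first value at which they meet.

At $k_0$ their interiors are disjoint, so they touch with $n^{\mathrm s}=-n^{\mathrm u}$. By (11), $|\zeta|=\sqrt{8k_0}\,(1+O(\delta^2))$. Together with (9), this gives (2) for $\varrho_{\min}=\delta^2\sqrt{k_0}$.

The two curves have nonzero curvature and bend to opposite sides of their common tangent. So the tangency is quadratic.

Let $Z(\sigma)$ be any curve transverse to them at the point of tangency. Its intersection with $C_k^\diamond$ moves with velocity
$$
\frac{d\sigma^\diamond}{dk}=\frac{1}{\langle\nabla E^\diamond,\,dZ/d\sigma\rangle}.
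$$
At $k_0$ the two velocities have opposite signs. Their difference is thus nonzero, which is the definition of a generic unfolding. This proves (iii).

**Transversality.** Let $k>k_0$. The interiors of the convex discs now overlap, so a tangency with opposite normals is impossible.

A tangency with equal normals would give $|\zeta|=O(\delta^2\sqrt k)$, by (11). An inclusion of one disc in the other would give the same bound, by (10). Both are excluded if $c$ is small.

So the two closed curves meet, and all their intersections are transverse. There are therefore at least two. Each gives a transverse homoclinic orbit whose closure meets $\overline\Sigma$ only once. Near this closure, the first return to $\Sigma$ is the return map in (T2). Since $\sqrt{k_0}\asymp|\zeta|$ and $\delta^2=\mu^{1/3}$, this proves (ii).

**Newhouse intervals.** Part (iv) follows from (iii) and (T3), once we check that the intervals lie above $k_0$. Shrink $\mathcal U$ so that it misses the face $\{u=b\}$ of $B$.

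On the connected set $\{K<E^{\mathrm s}(Z)\}\subset S$, the function $u\circ\varphi_\delta^{[t_0]}$ does not vanish. This set contains $Q^{\mathrm u}$, whose image has $K=0$ and $s>0$, and hence $u>0$ by Lemma 2(c). So the function is positive on the whole set.

For $k<k_0$ this set contains $C_k^{\mathrm u}$, because the discs are disjoint. Every orbit of $W^{\mathrm u,+}(P_\varrho)$ then returns to $B$ with $u>0$ and reaches $u=b$. The other unstable branch reaches this face directly. So $\mathcal U$ contains no homoclinic orbit to $P_\varrho$, and hence no nontrivial basic set containing $P_\varrho$. This proves (iv). ∎

## 6. Proof of (i)

Formula (1) says nothing directly about the direction of $\zeta$. A crude bound is enough.

**Lemma 3.** *The function $\zeta(\varepsilon)$ is continuous, and a continuous branch of its argument is $O(1/\varepsilon)$.*

*Proof.* We first show that, for some $c>0$ and every small real $\varepsilon_0>0$, the points $Q^{\mathrm u},Q^{\mathrm s}\in\mathbb R^4$ extend to uniformly bounded holomorphic functions on the disc $|\varepsilon-\varepsilon_0|\le2c\varepsilon_0$.

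Complexify the four real coordinates. Put $\varepsilon=\tau\varepsilon_0$, with $\tau\in\mathbb C$ near $1$, and multiply (3) by $\tau$. The fast term becomes a rotation with the real frequency $1/\varepsilon_0$, so the proof of Lemma 1 still applies.

Let $F_\tau$ be the time-$[1]$ map of this system, with $[1]\in2\pi\varepsilon_0\mathbb Z$. It is holomorphic in $(x,\tau)$ on a fixed neighbourhood of $\overline\gamma\times\{1\}$, and it converges uniformly to $\varphi_0^\tau$ as $\varepsilon_0\to0$.

We use Poincaré's parametrization of the unstable curve (see [17]). Since $e^\nu\approx5.05$, the matrix $DF_\tau(0)$ has a simple eigenvalue $m$ with $|m|\ge4$. Let $v$ be its eigenvector with $x_1$-component $-1$. In the coordinates $(x_1,x_2,Z)$, the map $F_\tau$ is $6$-Lipschitz on a small fixed ball about $0$.

For $M$ large and then $\sigma_0$ small, the operator
$$
\Phi\longmapsto F_\tau\big(\Phi(\,\cdot\,/m)\big)
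$$
preserves the set of holomorphic curves on $|\sigma|<\sigma_0$ with $|\Phi(\sigma)-\sigma v|\le M|\sigma|^2$. It contracts the distance $\sup|\Phi-\tilde\Phi|/|\sigma|^2$ by the factor $6/16$. Its fixed point $\Phi_\tau$ parametrizes the unstable curve, is holomorphic in $\tau$, and converges uniformly as $\varepsilon_0\to0$.

In the limit $\varepsilon_0=0$, $\tau=1$, choose $N$ and a small $\sigma_1>0$ with $\varphi_0^N(\Phi_1(\sigma_1))=Q_0$. In this limit $\sigma_1$ is a simple root of
$$
\theta\big(F_\tau^N(\Phi_\tau(\sigma))\big)=\pi/2 .
$$
By Rouché's theorem, for small $\varepsilon_0$ and $|\tau-1|\le2c$ there is a unique nearby root $\sigma(\tau)$. It is holomorphic in $\tau$ and real for real $\tau$. The point $F_\tau^N(\Phi_\tau(\sigma(\tau)))$ is the required extension of $Q^{\mathrm u}$. Reversing time gives the extension of $Q^{\mathrm s}$.

It follows that the real scalar product $\langle\zeta(\varepsilon),\zeta(\varepsilon_0)\rangle$ has a uniformly bounded holomorphic extension to the disc. By (9), its value at the centre is $\asymp e^{-2A/\varepsilon_0}$. By Jensen's formula it has $O(1/\varepsilon_0)$ zeros in $[\varepsilon_0,(1+c)\varepsilon_0]$.

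Between consecutive zeros, $\zeta$ stays in a half-plane. So $\arg\zeta$ changes by $O(1/\varepsilon_0)$ on this interval. Summing over $\varepsilon_0=(1+c)^j\varepsilon$, up to a fixed small value, proves the lemma. ∎

**The passage near $L_3$.** Follow the orbit $\varphi_\delta^t(Q^{\mathrm u})$. By Lemmas 1 and 2(a), near $Q_0$,
$$
w\circ\varphi_\delta^{t_0}=e^{it_0/\varepsilon}Z+O_{C^1}(\delta).
$$
This function vanishes at $Q^{\mathrm s}$. So (9) gives
$$
w(t_0)=e^{it_0/\varepsilon}\zeta\,\big(1+O(\delta)\big).\tag{12}
$$
Since $K=0$, Lemma 2(c) gives $us\asymp|w|^2/\delta^2$ while the orbit is in $B$. Hence $s(t_0)\asymp1$ and $u(t_0)\asymp|\zeta|^2/\delta^2$. In particular, both are positive.

As long as $u\le s$, the orbit stays in $B$ and $|x|=O(s)=O(e^{-\nu t/2})$. By Lemma 2(b), both $(\log u)'$ and $-(\log s)'$ are then at least $\nu/2$ and equal to $\nu+O(\mu+e^{-\nu t/2})$.

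So the orbit reaches $\{u=s\}$ transversally, at a time $t_1=O(1/\varepsilon)$ that depends continuously on $\mu$. The errors in the two rates integrate to $O(1)$. Therefore
$$
t_1=\frac1\nu\log\frac{\delta}{|\zeta|}+O(1)=\frac{A}{\nu\varepsilon}+O(|\log\mu|),
$$
and on $[t_0,t_1]$,
$$
us\asymp|\zeta|^2/\delta^2,\qquad |w|\asymp|\zeta|.\tag{13}
$$
In particular, $w\neq0$ and $us=O(|w|)$. Lemma 2(b) now gives $w'/w=i/\varepsilon+O(1)$.

Integrate this from $t_0$ to $t_1$, and use (12) and Lemma 3. We find that $w(t_1)$ has an argument $\alpha(\mu)$, continuous in $\mu$, with
$$
\alpha(\mu)=\arg\zeta+\frac{t_1}{\varepsilon}+O(t_1)=\frac{A}{\nu\mu}+O\Big(\frac{|\log\mu|}{\sqrt\mu}\Big).
$$
By the intermediate value theorem, for every large $n$ there is $\mu_n$ with $\alpha(\mu_n)=n\pi$. These values have the asymptotics stated in (i).

For $\mu=\mu_n$, at time $t_1$ we have $u=s$ and $w\in\mathbb R$. This point is fixed by $\Psi$. The orbit is therefore symmetric, and
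$$
W^{\mathrm u,+}(L_3)=\Psi\big(W^{\mathrm u,+}(L_3)\big)=W^{\mathrm s,-}(L_3).
$$

**Counting the rounds.** The half-orbit $t\le t_1$ has three pieces: a piece of the $u$-axis, a piece near a compact arc of $\gamma$, and the passage $[t_0,t_1]$. The middle piece stays a fixed distance from $L_3$. On the other two, $us$ and $w$ are zero or exponentially small, by (13).

Let $y=(q,p)-L_3$. By (5),
$$
|y|^2=4(1-\cos\lambda)+\delta^2\,O(|x|^2),
$$
with an analytic remainder. Consider a point of the first or third piece where $|y|=\mu$. There $|x|\ge c\mu$, so $\min(|u|,|s|)$ and $|w|/\varepsilon$ are $o(|x|)$. Also $x'=O(|x|)$, by (3) and Lemma 2(a). Hence
$$
(|y|^2)'=-12\lambda\Lambda+O\big((\delta+|x|)|x|^2\big)=\frac{u^2-s^2}{\nu}+\big(O(b)+o(1)\big)|x|^2 .
$$
For small $b$ this has the sign of $u^2-s^2$.

So the half-orbit leaves the ball $\{|y|<\mu\}$ exactly once, on the first piece. It enters exactly once, on the third, whose endpoint is exponentially close to $L_3$. The other half-orbit is its image under the isometry $\Psi$. The orbit is therefore two-round. ∎
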